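\documentclass[12pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\NN}{\mathscr N}
\newcommand{\BB}{\mathscr B}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\hmu}{\hat\mu}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Ent}{Ent}

\title{\bf A Fourier Criterion for Non-Local Isoperimetric Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be an arbitrary jump measure on $\R^n$ or $\Z^n$, and put
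$\Psi(\xi):=\int|1-\e^{2\pi\ii\xi\cdot z}|\,\nu(\dd z)$. We prove that the Orlicz-Sobolev type isoperimetric inequality
$$\|f\|_N\le C\iint|f(x+z)-f(x)|\,\dd x\,\nu(\dd z)$$
holds if and only if $1/\Psi$ lies in the weak Orlicz space of the complementary function $N^*$, and if and only if the Dirichlet form with symbol $\Psi$ satisfies the corresponding super Poincar\'e inequality. For $L^q$-norms, $1<q\le\infty$, this determines the best constant up to an absolute factor. The only hypothesis is a growth condition on $N$, which we show to be necessary among doubling $N$ with log-concave $N^*$. On the scale $L\log^pL$ it means $p>1$. For rotation invariant measures on $\R^n$, $n\ge2$, and for kernels that decrease along rays, the Fourier criterion holds for every Young function.
\end{abstract}

\section{Introduction}

An isoperimetric inequality for a jump process bounds the volume of a set in terms of the total rate of jumps out of it. The model case is the fractional inequality
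\begin{equation}\label{frac}
\|f\|_{\frac n{n-s}}\le C\int_{\R^n\times\R^n}\frac{|f(x)-f(y)|}{|x-y|^{n+s}}\,\dd x\,\dd y,\qquad s\in(0,1),
\end{equation}
see \cite{MS,FS}. The purpose of this paper is to decide which inequalities of this kind hold when $|z|^{-n-s}\dd z$ is replaced by an arbitrary measure.

Let $E$ be $\R^n$ or $\Z^n$, with the Lebesgue or counting measure $\mu$. Let $\BB_0$ be the class of measurable $f$ with $\mu(|f|>s)<\infty$ for all $s>0$. Throughout, $\nu$ is a non-zero measure on $E\setminus\{0\}$ with $\int(1\wedge|z|)\,\nu(\dd z)<\infty$, and
$$[f]:=\int_E\int_E|f(x+z)-f(x)|\,\mu(\dd x)\,\nu(\dd z).$$
The integrability condition is no restriction, since without it $[f]=\infty$ for every non-zero $f\in\BB_0$ (see \eqref{lowpsi}). By a Young function we mean a convex, lower semicontinuous $N:[0,\infty)\to[0,\infty]$ with $N(0)=0$ which is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. Set
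$$N^*(t):=\sup_{s\ge0}\{st-N(s)\},\qquad N^{-1}(r):=\sup\{s\ge0:N(s)\le r\},$$
and $\|f\|_N:=\inf\{r>0:\int N(|f|/r)\,\dd\mu\le1\}$. We study the inequality
\begin{equation}\label{OS}
\|f\|_N\le C\,[f],\qquad f\in\BB_0.
\end{equation}

F.-Y. Wang and J. Wang \cite[Theorem 1.1]{WW} proved \eqref{OS}, with an explicit Young function $N_h$, for $\nu(\dd z)=h(|z|)|z|^{-n-\alpha}\dd z$ with $h(r)$ and $r/h(r)$ increasing. They showed that the result is sharp for some kernels of power and power-logarithmic type. Their proof combines the super Poincar\'e inequality of \cite{W} with a gradient estimate for the stable semigroup. For radially decreasing densities, which include these kernels, balls are isoperimetric sets by the Riesz rearrangement inequality, and this settles \eqref{OS}; see \cite{CN,BS}. Homogeneous anisotropic kernels are treated in \cite{Lu,HL}. For more general densities, Foghem \cite{Fo} and, for quadratic energies, Arora and Jarohs \cite{AJ} obtain Orlicz embeddings from the decreasing rearrangement of the kernel; in \cite{AJ} they are shown to be optimal under a further hypothesis. Rearrangement forgets where the jumps are located, so it gives only sufficient conditions in general, and it does not apply to singular measures.

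For quadratic forms, Sobolev and Nash inequalities are known to be governed by the spectral distribution of the generator \cite{Ru,BPS}. We show that the same is true of the $L^1$ energy $[f]$, although it has no Plancherel formula. Let $\hat E$ be $\R^n$ if $E=\R^n$ and $\R^n/\Z^n$ if $E=\Z^n$, with Lebesgue measure $\hmu$, and let $\hat f(\xi):=\int\e^{-2\pi\ii\xi\cdot x}f(x)\,\mu(\dd x)$. Define
$$\Psi(\xi):=\int_E|1-\e^{2\pi\ii\xi\cdot z}|\,\nu(\dd z),\qquad V(t):=\hmu(\Psi\le t).$$
Since $|\sin x|=\frac8\pi\sum_{k\ge1}\frac{\sin^2kx}{4k^2-1}$, the function $\Psi$ is the symbol of the Dirichlet form
\begin{equation}\label{form}
\E(f,f):=\frac4\pi\sum_{k=1}^\infty\frac1{4k^2-1}\int_E\int_E(f(x+kz)-f(x))^2\,\mu(\dd x)\,\nu(\dd z)=\int_{\hat E}\Psi|\hat f|^2\,\dd\hmu.
\end{equation}
For an increasing function $\phi:(0,\infty)\to(0,\infty]$ and $\theta\in(0,1]$, consider the geometric mean
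$$\G_\theta\phi(t):=\exp\bigg(\theta\int_1^\infty\frac{\log\phi(ut)}{u^{1+\theta}}\,\dd u\bigg).$$
Let $\NN$ be the class of Young functions $N$ such that $0<N^*<\infty$ on $(0,\infty)$ and
\begin{equation}\label{H}
\G_\theta N^*(t)\le N^*(bt),\qquad t>0,
\end{equation}
for some $\theta\in(0,1)$ and $b\ge1$. This class contains every $N$ with doubling $N^*$, hence all the functions in \cite[Theorem 1.1(1),(2)]{WW}. It also contains functions growing like $s\log^ps$ with $p>1$; see Example \ref{ex1}.

\begin{thm}\label{T1}
Let $N\in\NN$. For every $n$ and every $\nu$, the following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] The inequality \eqref{OS} holds for some $C>0$.
\item[{\rm(b)}] For some $C>0$, we have $V(t)\le N^*(Ct)$ for all $t>0$.
\item[{\rm(c)}] For some $C>0$, the super Poincar\'e inequality
$$\|f\|_2^2\le r\,\E(f,f)+N^*(C/r)\|f\|_1^2,\qquad r>0,\ f\in L^1(\mu)\cap L^2(\mu),$$
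holds.
\end{enumerate}
The three best constants agree up to factors depending only on $\theta$ and $b$ in \eqref{H}. Consequently, there is an absolute constant $K$ such that for all $n$, $\nu$ and $q\in(1,\infty]$, the best constant $S_q\in(0,\infty]$ in $\|f\|_q\le S_q[f]$ satisfies
\begin{equation}\label{Lq}
\frac1K\,\sup_{t>0}\frac{V(t)^{1-1/q}}t\le S_q\le K\,\sup_{t>0}\frac{V(t)^{1-1/q}}t.
\end{equation}
\end{thm}

Thus no density, symmetry, monotonicity or gradient estimate is needed. For two large classes of measures the condition on $N$ can be removed as well.

\begin{thm}\label{T2}
Let $E=\R^n$, and assume one of the following:
\begin{enumerate}
\item[{\rm(i)}] $n\ge2$ and $\nu$ is rotation invariant;
\item[{\rm(ii)}] there is $c_0>0$ such that $\int_{1/2}^1\nu(s^{-1}D)\,\dd s\le c_0\,\nu(D)$ for all Borel sets $D$.
\end{enumerate}
Then {\rm(a)} and {\rm(b)} are equivalent for every Young function $N$. Consequently:
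\begin{enumerate}
\item[$(1)$] Unless $V\equiv\infty$, the Legendre transform $N_\nu(s):=\sup_{t>0}\{st-V(t)\}$ is a Young function, and it is the optimal one: {\rm(a)} holds if and only if $N(s)\le N_\nu(Cs)$ for some $C>0$ and all $s$.
\item[$(2)$] If $\nu$ is rotation invariant, then {\rm(a)} holds if and only if
\begin{equation}\label{rad}
\inf_{r>0}\frac{N^{-1}(r)}r\int_{\R^n}\big(1\wedge r^{1/n}|z|\big)\,\nu(\dd z)>0.
\end{equation}
\end{enumerate}
\end{thm}

Condition (ii) holds for all densities that decrease along rays, and for stable measures with any spectral measure. In particular, Theorem \ref{T2} contains \cite[Theorem 1.1]{WW}; see Example \ref{ex2}.

It is natural to ask whether (a) and (b) are equivalent for all $\nu$ and all $N$. They are not. Among regular Young functions, \eqref{H} is exactly the condition under which the criterion is valid for every $\nu$.

\begin{thm}\label{T3}
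Let $N$ be a Young function such that $N(2s)\le cN(s)$ for some $c$ and all $s$, and such that $\log N^*$ is finite and concave on $(0,\infty)$. On $E=\R$, let
$$\nu:=\sum_{j\in\Z}(T_j-T_{j-1})\,\delta_{2^{-j}},\qquad T_j:=(N^*)^{-1}(2^j).$$
Then \eqref{OS} holds with $C=2$, while {\rm(b)} holds if and only if $N\in\NN$. For $N(s)=(1+s)\log(1+s)-s$, one even has $V(t)=\infty$ for large $t$.
\end{thm}

What fails here is the necessity of (b). We do not know whether (b) remains sufficient for (a) for every $\nu$ when $N\notin\NN$.

In Section 2 we compare $V$ with the isoperimetric profile, in both directions and with no hypothesis. Section 3 contains the proofs of Theorems \ref{T1} and \ref{T2} and some examples. Theorem \ref{T3} is proved in Section 4.

\section{Symbol and isoperimetric profile: general results}

Write $\Delta_zf:=f(\cdot+z)-f$ and $d(\xi,z):=|1-\e^{2\pi\ii\xi\cdot z}|$. The function $d$ is even and subadditive in each variable. Hence $\Psi$ is even and subadditive; it is also continuous, with $\Psi(0)=0$. For $0<\mu(A)<\infty$ set
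$$\psi_A(z):=\frac{\|\Delta_z\one_A\|_1}{\mu(A)},\qquad \kappa(A):=\frac{[\one_A]}{\mu(A)}=\int_E\psi_A\,\dd\nu.$$
The function $\psi_A$ is continuous, even and subadditive. As $|\Delta_z\one_A|$ takes only the values $0$ and $1$, Plancherel's theorem gives
\begin{equation}\label{pl}
\psi_A(z)=\frac1{\mu(A)}\int_{\hat E}d(\xi,z)^2|\hat\one_A(\xi)|^2\,\hmu(\dd\xi).
\end{equation}
For any probability density $m$ on $\hat E$ there is $c>0$ such that
\begin{equation}\label{low}
\int_{\hat E}d(\xi,z)^2m(\xi)\,\hmu(\dd\xi)\ge c\,(1\wedge|z|^2),\qquad z\in E.
\end{equation}
Indeed, the left side is continuous, is positive for $z\ne0$, and tends to $2$ at infinity. For small $z\in\R^n$ it dominates the quadratic form $\int_{|\xi|\le\rho}(\xi\cdot z)^2m\,\dd\hmu$, which is positive definite for large $\rho$. Using also $\psi_A(z)\ge\psi_A(kz)/k$, we get
\begin{equation}\label{lowpsi}
\psi_A(z)\ge c_A(1\wedge|z|)\quad\text{for some }c_A>0.
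\end{equation}

We describe the isoperimetric profile by the increasing function
$$F(t):=\sup\big\{\mu(A)^{-1}:\ 0<\mu(A)<\infty,\ \kappa(A)\le t\big\},\qquad t>0.$$
Since $\kappa(A)\to0$ along large cubes, $F$ takes values in $(0,\infty]$, as does $V$. The main result of this section is the following.

\begin{thm}\label{TG}
For each $\theta\in(0,1)$ there is a constant $K_\theta$, depending on $\theta$ only, such that
\begin{align}
F(t)&\le16\,\G_\theta V(K_\theta t),\qquad t>0,\label{FV}\\
V(t)&\le16\,\G_\theta F(K_\theta t),\qquad t>0.\label{VF}
\end{align}
\end{thm}

We shall often use the following remark. If $U_\theta$ is a random variable with $\PP(U_\theta>u)=u^{-\theta}$ for $u\ge1$, then $\log\G_\theta\phi(t)=\EE\log\phi(U_\theta t)$. By Markov's inequality, a random variable $W\ge1$ with $\EE W^\theta\le w^\theta$ is stochastically dominated by $wU_\theta$. Hence
\begin{equation}\label{dom}
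\EE\log\phi(Wt)\le\log\G_\theta\phi(wt)\qquad\text{if }W\ge1\text{ and }\EE W^\theta\le w^\theta.
\end{equation}

\subsection{Reduction to sets}

The next lemma is the classical co-area argument; compare \cite[Theorem 2.1]{WW}.

\begin{lem}\label{Lsets}
Let $N$ be any Young function, let $C_{\rm a}$ be the best constant in \eqref{OS}, and let $C_F:=\inf\{C>0:F(t)\le N^*(Ct)\text{ for all }t>0\}$. Then
$$\tfrac12C_F\le C_{\rm a}\le C_F=\sup_{0<\mu(A)<\infty}\frac{(N^*)^{-1}(1/\mu(A))}{\kappa(A)}.$$
\end{lem}

\begin{proof}
Let $r>0$. By convexity, $r\le N^*(u)$ implies $(N^*)^{-1}(r)\le u$, and by definition $(N^*)^{-1}(r)<u$ implies $r<N^*(u)$. This gives the formula for $C_F$. Next, by Minkowski's inequality and Fubini's theorem,
$$\|f\|_N\le\int_0^\infty\|\one_{\{|f|>s\}}\|_N\,\dd s,\qquad\int_0^\infty[\one_{\{|f|>s\}}]\,\dd s=[\,|f|\,]\le[f].$$
So $C_{\rm a}=\sup_A\|\one_A\|_N/[\one_A]$. With $r=1/\mu(A)$, this ratio equals $r/(N^{-1}(r)\kappa(A))$. It remains to apply the standard inequality (see \cite[Chapter 4, Section 8]{BSh})
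\begin{equation}\label{young}
r\le N^{-1}(r)\,(N^*)^{-1}(r)\le2r,\qquad r>0,
\end{equation}
which gives both bounds for $C_{\rm a}$.
\end{proof}

\subsection{From the symbol to isoperimetry}

To prove \eqref{FV}, we must produce many frequencies with small $\Psi$ from a set $A$ with small $\kappa(A)$. A frequency $X$ drawn from the density $|\hat\one_A|^2/\mu(A)$ satisfies only a weak $L^1$ bound, $\PP(d(X,z)\ge s)\le C\psi_A(z)/s$. Integrating this bound loses a logarithm; a related loss appears in \cite[Proposition 3.3]{ANV}. We use instead the median of three independent samples, which has an integrable tail. This was suggested by the theorem of Bobkov, Chistyakov and G\"otze \cite{BCG} that a convolution of three densities of bounded variation has finite Fisher information. Playing the entropy of sums against that of fibres is an idea from additive combinatorics, see \cite{GGMT}.

Fix $A$ with $\kappa(A)\le t$, and write $\psi=\psi_A$. Choose a ball in $\hat E$, centred at $0$, on which the integral of $|\hat\one_A|^2$ is at least $\mu(A)/2$. Let $X$ have density proportional to $|\hat\one_A|^2$ on this ball. Then $X$ is bounded and symmetric, its density is at most $2\mu(A)$, and $\EE\,d(X,z)^2\le2\psi(z)$ by \eqref{pl}.

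Let $X_k$ be the sum of $k$ independent copies of $X$, and let $H_k:=H(X_k)$. Here $H$ denotes differential entropy, or Shannon entropy for a discrete variable; we use only its basic properties \cite{CT}. Since $X_k$ has a bounded density and bounded support, $H_k$ is finite, and
\begin{equation}\label{Hk}
H_1\ge-\log(2\mu(A)),\qquad H_k\le c+n\log k,
\end{equation}
with $c$ independent of $k$.

\begin{lem}\label{Ltail}
For $k\ge1$, $z\in E$ and $s>0$, we have $\PP(d(X_k,z)\ge s)\le4k\psi(z)/s$.
\end{lem}

\begin{proof}
For an integer $j\ge0$ let $\varphi:=\EE\,\e^{2\pi\ii jX\cdot z}\in[-1,1]$. Then
$$\EE\,d(X_k,jz)^2=2(1-\varphi^k)\le2k(1-\varphi)\le2k\psi(jz)\le2kj\psi(z).$$
Let $L:=\lceil4/s\rceil$. On the event $d(X_k,z)\ge s$, summation of a geometric series gives
$$\frac1L\sum_{j=0}^{L-1}d(X_k,jz)^2=2-\frac2L\,{\rm Re}\sum_{j=0}^{L-1}\e^{2\pi\ii jX_k\cdot z}\ge2-\frac4{Ls}\ge1.$$
So this event has probability at most $k(L-1)\psi(z)\le4k\psi(z)/s$.
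\end{proof}

\begin{lem}\label{Lent}
For integers $l\ge k\ge1$,
$$H_k-2(H_{k+l}-H_l)\le\log8+\log\G_1V(84\,lt).$$
\end{lem}

\begin{proof}
For $y_0,y_1,y_2\in\hat E$ put
$$R(y_0,y_1,y_2):=\int_E\med\{d(y_0,z),d(y_1,z),d(y_2,z)\}\,\nu(\dd z),$$
where $\med$ is the middle one of three numbers. We first claim that for $\zeta_1,\zeta_2\in\hat E$ and $r>0$,
\begin{equation}\label{fibre}
\hmu\big(\{y:R(y,y+\zeta_1,y+\zeta_2)\le r\}\big)\le V(2r).
\end{equation}
Let $y,y'$ belong to this set, let $\zeta_0:=0$, and fix $z$. At least two of the three numbers $d(y+\zeta_i,z)$ do not exceed their median, and the same holds for $y'$. So one index $i$ has both properties, and
$$d(y-y',z)\le d(y+\zeta_i,z)+d(y'+\zeta_i,z)$$
is at most the sum of the two medians. Integrating in $z$ gives $\Psi(y-y')\le2r$. Thus the set lies in a translate of $\{\Psi\le2r\}$, which proves \eqref{fibre}.

Now let $Y_0,Y_1,Y_2$ be independent, with $Y_0$ distributed as $X_k$ and $Y_1,Y_2$ as $X_l$. The median of the $d(Y_i,z)$ is at least $s$ only if two of them are. By Lemma \ref{Ltail}, its expectation is therefore at most
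$$\int_0^\infty1\wedge\frac{3(4l\psi(z))^2}{s^2}\,\dd s=8\sqrt3\,l\psi(z).$$
Hence $R:=R(Y_0,Y_1,Y_2)$ satisfies $\EE R\le\tau:=14lt$. Let $J$ be the least integer $j\ge0$ with $R\le2^j\tau$. Then $2^J\le1+2R/\tau$, so that $\EE(J+1)\le\EE\,2^J\le3$. Comparing the law of $J$ with the weights $2^{-j-1}$, we get $H(J)\le\EE(J+1)\log2\le\log8$.

Let $Z:=(Y_1-Y_0,Y_2-Y_0)$. By \eqref{fibre}, conditionally on $(Z,J)$ the variable $Y_0$ lies in a set of measure at most $V(2^{J+1}\tau)$. Using \eqref{dom} with $\theta=1$, we obtain
$$H(Y_0\,|\,Z)\le H(J)+H(Y_0\,|\,Z,J)\le\log8+\EE\log V(2^{J+1}\tau)\le\log8+\log\G_1V(6\tau).$$
On the other hand, the map $(Y_0,Y_1,Y_2)\mapsto(Y_0,Z)$ preserves $\hmu^{\otimes3}$, and by symmetry each component of $Z$ is distributed as $X_{k+l}$. So
$$H(Y_0\,|\,Z)=H_k+2H_l-H(Z)\ge H_k+2H_l-2H_{k+l}.$$
The two estimates together prove the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{FV}]
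Choose an integer $M\ge2$, depending only on $\theta$, such that $p:=2/(M+1)$ satisfies $pM^\theta<1$. Let $L(l)$ be the right side in Lemma \ref{Lent}; it is increasing in $l$. Averaging that lemma over $l=k,2k,\dots,(M-1)k$ gives
$$H_k-\frac2{M-1}(H_{Mk}-H_k)\le L(Mk),\quad\text{that is,}\quad H_k\le pH_{Mk}+(1-p)L(Mk).$$
We iterate this from $k=1$. By \eqref{Hk}, $\limsup_{j\to\infty}p^jH_{M^j}\le0$, so
$$-\log(2\mu(A))\le H_1\le\sum_{j=1}^\infty(1-p)p^{j-1}L(M^j)=\log8+\EE\log V(84M^IU_1t),$$
where $I$ is independent of $U_1$ and $\PP(I=j)=(1-p)p^{j-1}$. Since $pM^\theta<1$ and $\theta<1$, the moment $\EE(84M^IU_1)^\theta$ is finite, and it depends only on $\theta$. Apply \eqref{dom} and take the supremum over $A$.
\end{proof}

\subsection{From isoperimetry to the symbol}

By the Cauchy-Schwarz inequality, an isoperimetric inequality for $\nu$ gives a Nash type inequality for the jump measure $\gamma^{-1}\nu$, for any weight $\gamma$ with $\int\gamma\,\dd\nu<\infty$; see \cite[Theorem 2.5(3)]{WW}. The point is to choose $\gamma$ so that nothing is lost.

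\begin{lem}\label{Lweight}
Let $B\subset\{\Psi\le t\}$ be compact with $\hmu(B)>0$. There is a compact set $B'\subset B$ such that
$$\hmu(B')\ge\frac{\hmu(B)^2}{2\hmu(B-B)}\quad\text{and}\quad\int_E\gamma\,\dd\nu\le6t,\quad\text{where }\ \gamma(z):=\bigg(\frac1{\hmu(B')}\int_{B'}d(\xi,z)^2\,\hmu(\dd\xi)\bigg)^{1/2}.$$
\end{lem}

\begin{proof}
Let $Y,Y'$ be independent and uniform on $B$, and let $\eta:=Y-Y'$. Given $\eta$, the variable $Y$ is uniform on $B_\eta:=B\cap(B+\eta)$. The density of $\eta$ is $\hmu(B_\eta)/\hmu(B)^2$, and it is supported by $B-B$. Hence $B'=B_\eta$ satisfies the first inequality with probability at least $1/2$.

Let $\gamma_\eta(z):=\EE(d(Y,z)^2\,|\,\eta)^{1/2}$ be the corresponding weight. We have
$$d(Y,z)\le d(\eta,z)+\min\{d(Y,z),d(Y',z)\}\le d(\eta,z)+\sqrt{d(Y,z)d(Y',z)}.$$
The conditional Minkowski inequality, Jensen's inequality and independence give
$$\EE\gamma_\eta(z)\le\EE\,d(\eta,z)+\big(\EE\,d(Y,z)d(Y',z)\big)^{1/2}\le3\,\EE\,d(Y,z).$$
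Thus $\EE\int\gamma_\eta\,\dd\nu\le3\,\EE\Psi(Y)\le3t$. So $\int\gamma_\eta\,\dd\nu$ cannot exceed $6t$ throughout an event of probability at least $1/2$.
\end{proof}

The next lemma is a version of Nash's argument; compare \cite{Co,BPS}.

\begin{lem}\label{Lnash}
Let $\Pi$ be a measure on $E\setminus\{0\}$ with $\int(1\wedge|z|^2)\,\Pi(\dd z)<\infty$, and let $Q(\xi):=\int d(\xi,z)^2\,\Pi(\dd z)$. Let $\beta:(0,\infty)\to(0,\infty]$ be increasing. Assume that for every $\lambda>0$ and every probability density $g\in L^2(\mu)$,
\begin{equation}\label{nash}
\int_E\|\Delta_zg\|_2^2\,\Pi(\dd z)\le\lambda\|g\|_2^2\quad\text{implies}\quad\|g\|_2^2\le\beta(\lambda).
\end{equation}
If $B\subset\hat E$ is compact, $\hmu(B)>0$ and $\int_BQ\,\dd\hmu\le r\hmu(B)$ with $r>0$, then
$$\log\hmu(B)\le\log2+\sum_{k=1}^\infty2^{-k}\log\beta(2^kr).$$
\end{lem}

\begin{proof}
Take a probability density $f$ with $|\hat f|^2\ge1/2$ on $B$: a smooth one with small support if $E=\R^n$, and $\one_{\{0\}}$ if $E=\Z^n$. By the L\'evy-Khintchine formula, $\e^{-sQ/2}\hat f$ is the Fourier transform of a probability density $g_s$ on $E$. Put
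$$u(s):=\|g_s\|_2^2=\int\e^{-sQ}|\hat f|^2\,\dd\hmu,\qquad\lambda(s):=-\frac{u'(s)}{u(s)}=\frac{\int\|\Delta_zg_s\|_2^2\,\Pi(\dd z)}{\|g_s\|_2^2}.$$
Both functions are continuous on $[0,\infty)$. Since $Q<r/2$ near the origin, $u(s)\ge c\,\e^{-rs/2}$ for some $c>0$, so $\lambda$ cannot stay above $r$. Hence
$$s_k:=\min\{s\ge0:\lambda(s)\le2^kr\},\qquad k\ge0,$$
is finite, decreases with $k$, and vanishes for large $k$. By \eqref{nash}, $G_k:=\log u(s_k)\le\log\beta(2^kr)$. As $\lambda>2^kr$ on $[0,s_k)$, we also have $G_{k+1}-G_k\ge2^kr(s_k-s_{k+1})$. Therefore
$$G_0+rs_0\le G_0+\sum_{k=0}^\infty2^{-k}(G_{k+1}-G_k)=\sum_{k=1}^\infty2^{-k}G_k.$$
Finally, Jensen's inequality gives $u(s_0)\ge\frac12\hmu(B)\e^{-rs_0}$, that is, $\log\hmu(B)\le\log2+G_0+rs_0$.
\end{proof}

\begin{proof}[Proof of \eqref{VF}]
Let $B,B',\gamma$ be as in Lemma \ref{Lweight}, and put $r:=6t$ and $\Pi:=\gamma^{-1}\nu$. By \eqref{low}, $\int(1\wedge|z|^2)\,\Pi(\dd z)<\infty$. The average of $Q$ over $B'$ equals $\int\gamma\,\dd\nu\le r$.

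We check \eqref{nash} with $\beta(\lambda):=4F(4\sqrt{r\lambda})$. If $g$ satisfies the first inequality in \eqref{nash}, then by two applications of the Cauchy-Schwarz inequality,
$$\int_0^\infty2s\,[\one_{\{g>s\}}]\,\dd s=[g^2]\le2\|g\|_2\int_E\|\Delta_zg\|_2\,\nu(\dd z)\le2\sqrt{r\lambda}\,\|g\|_2^2.$$
Let $a:=\|g\|_2^2/4$. Since $\mu(g>s)\le1/s$,
$$\int_a^\infty2s\,\mu(g>s)\,\dd s\ge\|g\|_2^2-2a=\tfrac12\|g\|_2^2.$$
So for some $s\ge a$ the set $A=\{g>s\}$ satisfies $0<\mu(A)\le1/a$ and $\kappa(A)\le4\sqrt{r\lambda}$. Thus $a\le F(4\sqrt{r\lambda})$, as required.

Lemma \ref{Lnash}, applied to $B'$, now gives
\begin{equation}\label{doub}
2\log\hmu(B)-\log\hmu(B-B)\le L(t):=\log16+\sum_{k=1}^\infty2^{-k}\log F(24\cdot2^{k/2}t).
\end{equation}
Fix $\rho>0$, and let $B_j:=\{\xi:\Psi(\xi)\le2^jt,\ |\xi|\le2^j\rho\}$, where $|\xi|$ is the distance to $0$ in $\hat E$. Then $B_j-B_j\subset B_{j+1}$. By \eqref{doub}, the numbers $v_j:=\log\hmu(B_j)$ satisfy $v_j\le\frac12v_{j+1}+\frac12L(2^jt)$. Since $v_j$ grows at most linearly, iteration yields
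$$v_0\le\log16+\sum_{j=0}^\infty\sum_{k=1}^\infty2^{-j-1-k}\log F(24\cdot2^{j+k/2}t).$$
The weights sum to $1$, and $\sum_{j,k}2^{-j-1-k}2^{\theta(j+k/2)}<\infty$. Apply \eqref{dom} and let $\rho\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}, and examples}

\subsection{Proof of Theorem \ref{T1}}

Let $C_{\rm a},C_{\rm b},C_{\rm c}$ be the infima of the admissible constants in (a), (b), (c). If (b) holds with constant $C$, then \eqref{FV}, \eqref{H} and the convexity of $N^*$ give
$$F(t)\le16\,\G_\theta N^*(K_\theta Ct)\le16N^*(bK_\theta Ct)\le N^*(16bK_\theta Ct).$$
So $C_F\le16bK_\theta C_{\rm b}$. In the same way, \eqref{VF} gives $C_{\rm b}\le16bK_\theta C_F$. By Lemma \ref{Lsets}, $C_{\rm a}$ and $C_{\rm b}$ are comparable.

Splitting $\int|\hat f|^2\,\dd\hmu$ according to whether $\Psi>1/r$, we obtain
$$\|f\|_2^2\le r\,\E(f,f)+V(1/r)\|f\|_1^2.$$
So $C_{\rm c}\le C_{\rm b}$. Conversely, let (c) hold with constant $C$, and let $\Pi$ be the jump measure in \eqref{form}, for which $Q=\Psi$. It is admissible in Lemma \ref{Lnash}, because $\sum_kk^{-2}(1\wedge k^2|z|^2)\le c\,(1\wedge|z|)$. Taking $r=1/(2\lambda)$ in (c) gives \eqref{nash} with $\beta(\lambda)=2N^*(2C\lambda)$. We apply Lemma \ref{Lnash} to compact subsets of $\{\Psi\le t\}$, and then use \eqref{dom} and \eqref{H}:
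$$\log V(t)\le\log4+\sum_{k=1}^\infty2^{-k}\log N^*(2^{k+1}Ct)\le\log N^*(4bwCt),$$
where $w^\theta:=\sum_{k\ge1}2^{-k+\theta(k+1)}$. Hence $C_{\rm b}\le4bwC_{\rm c}$.

For \eqref{Lq}, take $N(s)=s^q$ if $q<\infty$ and $N=\infty\cdot\one_{(1,\infty)}$ if $q=\infty$. Then $\|\cdot\|_N=\|\cdot\|_q$ and $N^*(t)=(a_qt)^{q'}$, where $1/q'=1-1/q$ and $a_q\in[\frac12,1]$. So \eqref{H} holds with $\theta=\frac12$ and $b=\e^2$, independently of $q$. \qed

\subsection{Proof of Theorem \ref{T2}}

For a continuous, even, subadditive $\rho:\R^n\to[0,\infty)$, put $\bar\rho(z):=\max_{|s|\le1}\rho(sz)$. We first show that
\begin{equation}\label{max}
\int\bar\rho\,\dd\nu\le c_1\int\rho\,\dd\nu,
\end{equation}
with $c_1$ independent of $\rho$. For $u\in[0,1]$ and $s\in[\frac12,\frac34]$ we have
$$\rho(uz)\le4\rho(uz/4)\le4\rho((s+u/4)z)+4\rho(sz).$$
Averaging over $s$ gives $\bar\rho(z)\le32\int_{1/2}^1\rho(sz)\,\dd s$. Under (ii), this proves \eqref{max} with $c_1=32c_0$. Under (i), let $\rho_0$ be the average of $\rho$ over all rotations; it is radial and subadditive. As $n\ge2$, for $s\in[0,1]$ the vector $sz$ is a sum of two vectors of length $|z|$, so $\rho_0(sz)\le2\rho_0(z)$. Hence $\int\rho(sz)\,\nu(\dd z)\le2\int\rho\,\dd\nu$, and \eqref{max} holds with $c_1=32$.

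By Lemma \ref{Lsets}, the equivalence of (a) and (b) follows from
\begin{equation}\label{two}
F(t)\le V(4\pi n^2c_1t),\qquad V(t)\le F(nc_1t),\qquad t>0.
\end{equation}

\medskip\noindent\textbf{The first inequality in \eqref{two}.}
Let $\kappa(A)\le t$ and $\psi=\psi_A$. The set $D:=\{\bar\psi\le1/n\}$ is a compact neighbourhood of $0$. Choose $z_1,\dots,z_n\in D$ maximizing $\delta:=|\det(z_1,\dots,z_n)|$, and let $\xi_1,\dots,\xi_n$ be the dual basis. By Cramer's rule, $|\xi_i\cdot z|\le1$ for $z\in D$. If $0<\bar\psi(z)\le1/n$, then $kz\in D$ for $k=\lfloor1/(n\bar\psi(z))\rfloor$. It follows that
$$1\wedge|\xi_i\cdot z|\le2n\bar\psi(z),\qquad z\in\R^n.$$
So for $\xi$ in the parallelepiped $\sum_i[-1,1]\xi_i$, which has volume $2^n/\delta$, we have $d(\xi,z)\le4\pi n^2\bar\psi(z)$. By \eqref{max}, $\Psi\le4\pi n^2c_1t$ there.

On the other hand, $2-\psi(z)=2\mu(A\cap(A+z))/\mu(A)$ has integral $2\mu(A)$, so $\mu(\psi\le1)\le2\mu(A)$. Since $\psi\le1$ on $\sum_i[-1,1]z_i$, we get $2^n\delta\le2\mu(A)$. Thus $V(4\pi n^2c_1t)\ge2^n/\delta\ge1/\mu(A)$.

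\medskip\noindent\textbf{The second inequality in \eqref{two}.}
For $\rho=d(\xi,\cdot)$ we have $\bar\rho(z)\ge2(1\wedge2|\xi\cdot z|)$, so \eqref{max} gives
\begin{equation}\label{ray}
\int2(1\wedge2|\xi\cdot z|)\,\nu(\dd z)\le c_1\Psi(\xi).
\end{equation}
Let $B\subset\{\Psi\le t\}$ be compact and of positive measure, and choose $\xi_1,\dots,\xi_n\in B$ maximizing $\delta:=|\det(\xi_1,\dots,\xi_n)|$. Then $B\subset\sum_i[-1,1]\xi_i$. Hence $A:=\{x:0\le\xi_i\cdot x\le\frac12\text{ for all }i\}$ satisfies $1/\mu(A)=2^n\delta\ge\hmu(B)$. Moreover,
$$\psi_A(z)=2-2\prod_i(1-2|\xi_i\cdot z|)^+\le\sum_i2(1\wedge2|\xi_i\cdot z|).$$
By \eqref{ray}, $\kappa(A)\le nc_1t$, and so $\hmu(B)\le F(nc_1t)$.

\medskip\noindent\textbf{Assertion (1).}
The subadditivity of $\Psi$ and the Brunn-Minkowski inequality give $V(kt)\ge kV(t)$ for integers $k\ge1$. So $V(0+)=0$ unless $V\equiv\infty$. Also, for finite $v\in(0,V(t)]$ we have $V(u)\ge v(u/t-1)$ for all $u>0$, that is, $N_\nu(v/t)\le v$. These facts show that $N_\nu$ is a Young function. If $N(s)\le N_\nu(Cs)$ for all $s$, then $N^*(2Ct)\ge2v-N(v/(Ct))\ge v$, which gives (b). Conversely, (b) gives $N_\nu(Cs)\ge\sup_{t>0}\{Cst-N^*(Ct)\}=N(s)$.

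\medskip\noindent\textbf{Assertion (2).}
Let $\Lambda(u):=\int(1\wedge u|z|)\,\nu(\dd z)$, which is increasing with $\Lambda(2u)\le2\Lambda(u)$. By \eqref{ray} and rotation invariance, $c\Lambda(|\xi|)\le\Psi(\xi)\le2\pi\Lambda(|\xi|)$ for some $c>0$. So (b) holds if and only if $r\le N^*(C\Lambda(r^{1/n}))$ for some $C$ and all $r>0$. By \eqref{young}, this is equivalent to \eqref{rad}. \qed

\subsection{Examples}

\begin{exa}\label{ex1}
If $N^*(2t)\le cN^*(t)$ for all $t$, then $N^*(ut)\le cu^{\log_2c}N^*(t)$ for $u\ge1$. Hence $\G_{1/2}N^*(t)\le bN^*(t)\le N^*(bt)$ for some $b\ge1$, and $N\in\NN$.

Next, let $N(s)\asymp s^2$ near $0$ and $N(s)\asymp s\log^ps$ near $\infty$, with $p>0$. Then $\phi(t/c)\le N^*(t)\le\phi(ct)$ for some $c$, where $\phi(t):=t^2\exp(t^{1/p})$. If $p>1$, then \eqref{H} holds for any $\theta\in(1/p,1)$ and a suitable $b$, so (a) and (b) are equivalent for every $\nu$. If $p\le1$, the measure in the last assertion of Theorem \ref{T3} satisfies (a) but not (b).
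\end{exa}

\begin{exa}\label{ex2}
Let $\nu(\dd z)=h(|z|)|z|^{-n-\alpha}\dd z$, where $\alpha\in(0,2)$ and $h(r)$, $r/h(r)$ are positive and increasing. The Young function $N_h$ of \cite{WW} is defined by
$$N_h^{-1}(r)=\int_0^r\dd t\int_0^{t^{-1/n}}\frac{u^{\alpha-1}}{h(u)}\,\dd u,$$
the integral being assumed finite. The density of $\nu$ decreases along rays, so (ii) holds. With $a=r^{-1/n}$, we have $N_h^{-1}(r)/r\ge a^\alpha/(\alpha h(a))$ and $\nu(|z|>a)\ge c\,h(a)a^{-\alpha}$. Thus \eqref{rad} holds, and we recover \eqref{OS} for $N_h$.

The function $N_h$ need not be optimal. Let $n\ge2$, $\alpha=1$ and $p>1$, and let $h(r)=r\log^p(1/r)$ for $r\le\e^{-p}$, with $h$ constant afterwards. For large $s$ we then have $N_h(s)\asymp s\log^{p-1}s$, whereas $N_\nu(s)\asymp s\log^{p+1}s$.
\end{exa}

\begin{exa}
Let $s\in(0,1)$, and let $\nu$ be the image of $r^{-1-s}\dd r$ on $(0,\infty)$ under $r\mapsto(r,r^2,\dots,r^n)$. For $n\ge2$ this measure is singular and satisfies neither (i) nor (ii). The symbol is positive away from $0$, and $\Psi(\lambda\xi_1,\dots,\lambda^n\xi_n)=\lambda^s\Psi(\xi)$. So $V(t)=c\,t^{n(n+1)/(2s)}$ with $0<c<\infty$. By Theorem \ref{T1}, $\|f\|_q\le C[f]$ holds for $q\in(1,\infty]$ if and only if $1-\frac1q=\frac{2s}{n(n+1)}$.
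\end{exa}

\section{Sharpness of the growth condition: dyadic jumps}

In this section we prove Theorem \ref{T3}. Put $\ell:=\log N^*$ and $w_j:=T_j-T_{j-1}$. Since $\ell$ is concave, $w_j$ is increasing in $j$. Also $\sum_{i\le j}w_i=T_j$, and $T_{j+1}\le2T_j$ by the convexity of $N^*$. With $q:=\log_2c$, the doubling property of $N$ and \eqref{young} give $T_{j+i}\le4\cdot2^{i(1-1/q)}T_j$ for $i\ge0$. Hence
\begin{equation}\label{tail}
\sum_{j>a}2^{a-j}w_j\le c_2T_a,\qquad a\in\Z.
\end{equation}
Here and below, $c_2,c_3,c_4$ depend only on $c$. In particular, $\int(1\wedge|z|)\,\nu(\dd z)<\infty$.

\begin{lem}\label{Lcube}
If $0<\mu(A)\le2^{-k}$ with $k\in\Z$, then $\kappa(A)\ge T_k$.
\end{lem}

\begin{proof}
We use the edge-isoperimetric inequality of the discrete cube. If $P$ is the uniform measure on $\{0,1\}^{\mathbb N}$ and $\sigma_j$ flips the $j$-th coordinate, it states that
\begin{equation}\label{cube}
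\sum_jP(B\setminus\sigma_jB)\ge P(B)\log_2\frac1{P(B)}
\end{equation}
for measurable $B$. Indeed, for $g\ge0$ depending on finitely many coordinates, tensorization of entropy \cite[Chapter 5]{Le} gives $\Ent_P(g)\le\frac{\log2}2\sum_j\int|g-g\circ\sigma_j|\,\dd P$. Applying this to the conditional expectations of $\one_B$ and passing to the limit gives \eqref{cube}.

On $\R$, let $\sigma_j$ flip the binary digit of weight $2^{-j}$. Since $\sigma_jx=x\pm2^{-j}$, we have $p_j:=\mu(A\setminus\sigma_jA)/\mu(A)\le\psi_A(2^{-j})$. In each dyadic interval of length $2^{-m}$, the set $A$ has relative measure at most $2^{m-k}$. Applying \eqref{cube} in each such interval and summing, we get $\sum_{j>m}p_j\ge(k-m)^+$. Therefore
$$\kappa(A)\ge\sum_jw_jp_j=\sum_m(w_{m+1}-w_m)\sum_{j>m}p_j\ge\sum_m(w_{m+1}-w_m)(k-m)^+=\sum_{j\le k}w_j,$$
and the last sum is $T_k$.
\end{proof}

\begin{lem}\label{Lgrow}
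If {\rm(b)} holds, then there is $\delta\in(0,1)$ such that $w_j\ge\frac12(T_j/T_a)^\delta w_a$ for all $j\ge a$.
\end{lem}

\begin{proof}
Fix $a\in\Z$ and an integer $M\ge1$. Let $m:=\lceil T_a/w_a\rceil$, so that $T_a\le mw_a\le2T_a$, and let $L:=Mm$. Suppose that
\begin{equation}\label{flat}
w_{a+2L}\le2w_a.
\end{equation}
Then $T_{a+2L}\le T_a+4Lw_a$. Note that $d(2^i,2^{-j})=0$ for $j\le i$. So for $a\le i<a+L$, \eqref{tail} gives
$$\Psi(2^i)\le2\pi\sum_{j>i}2^{i-j}w_j\le2\pi\big(2w_a+c_22^{-L}T_{a+2L}\big)\le c_3(w_a+2^{-L}T_a)\le\frac{3c_3T_a}m.$$
Also $\Psi\le(2+2\pi c_2)T_a$ on $[0,2^a)$. By subadditivity, $\Psi\le c_4T_a$ on each of the disjoint intervals $[0,2^a)+\sum_{i\in I}2^i$, where $I$ is an $m$-element subset of $\{a,\dots,a+L-1\}$. Thus
$$V(c_4T_a)\ge2^a\binom{Mm}m\ge2^aM^m.$$
On the other hand, let $C$ be the constant in (b) and $k:=\lceil Cc_4\rceil$. Since $T_{a+km}\ge kmw_a\ge kT_a$, we have $V(c_4T_a)\le N^*(T_{a+km})=2^{a+km}$. So \eqref{flat} forces $M\le2^k$.

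Now fix $M:=2^k+1$, so that \eqref{flat} fails for every $a$. Let $a'$ be the least index with $w_{a'}>2w_a$. Then $a<a'\le a+2L$, and
$$T_{a'}\le2T_{a'-1}\le2(T_a+4Lw_a)\le\Gamma T_a,\qquad\Gamma:=2+16M.$$
Put $a_0:=a$ and $a_{i+1}:=a_i'$. If $a_i\le j<a_{i+1}$, then $w_j\ge2^iw_a$ and $T_j\le\Gamma^{i+1}T_a$. This proves the lemma with $\delta=\log2/\log\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T3}$]
If $2^{-k-1}<\mu(A)\le2^{-k}$, then Lemma \ref{Lcube} gives
$$(N^*)^{-1}(1/\mu(A))\le T_{k+1}\le2T_k\le2\kappa(A).$$
By Lemma \ref{Lsets}, \eqref{OS} holds with $C=2$. If $N\in\NN$, then (b) follows from Theorem \ref{T1}.

Conversely, assume (b), and let $\ell'$ be the right derivative of $\ell$. We claim that
\begin{equation}\label{der}
\ell'(ut)\le16u^{-\delta}\ell'(t),\qquad t>0,\ u\ge1.
\end{equation}
For $u\le4$ this follows from concavity. For $u>4$, choose $a$ and $j$ with $T_{a-2}\le t<T_{a-1}$ and $T_j\le ut<T_{j+1}$. Then $T_a\le4t$, so $j\ge a$ and $T_j/T_a\ge u/8$. By concavity, $\ell'(t)\ge(\log2)/w_a$ and $\ell'(ut)\le(\log2)/w_j$. So \eqref{der} follows from Lemma \ref{Lgrow}.

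Let $\theta\in(1-\delta,1)$ and $b\ge2$. By Fubini's theorem and \eqref{der},
\begin{align*}
\log\G_\theta N^*(t)-\ell(bt)&=\int_{bt}^\infty\ell'(r)\Big(\frac tr\Big)^\theta\dd r-\int_t^{bt}\ell'(r)\Big\{1-\Big(\frac tr\Big)^\theta\Big\}\dd r\\
&\le bt\,\ell'(bt)\bigg(\frac{16b^{-\theta}}{\theta+\delta-1}-\frac{1-(2/b)^\theta}2\bigg),
\end{align*}
where we kept only the range $[bt/2,bt]$ in the second integral. The last bracket is negative for large $b$. So \eqref{H} holds and $N\in\NN$.

Finally, let $N(s)=(1+s)\log(1+s)-s$, which is doubling. Then $N^*(t)=\e^t-1-t$, and $\ell'(t)=1+t/(\e^t-1-t)$ is decreasing and at least $1$. Hence $w_j\le\log2$ for all $j$, and $\Psi(2^i)\le2\pi\sum_{j>i}2^{i-j}w_j\le2\pi\log2$ for all $i$. By subadditivity, $\Psi$ is bounded on $\bigcup_{i\ge0}[2^i,2^i+1]$, which has infinite measure.
\end{proof}

\end{document}
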